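\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\hs}{\hat{s}}
\newcommand{\hg}{\hat{\gamma}}
\newcommand{\eps}{\varepsilon}
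\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Free energy fluctuations of the 2-spin SSK model\\ at all scales of temperature and magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limiting fluctuations of the free energy of the 2-spin spherical SK model along arbitrary sequences of inverse temperatures $\beta\ge c>0$ and bounded magnetic fields $h$. They are Gaussian if and only if $(\beta-1)_+\ll N^{-1/3}\sqrt{\log N}+N^{1/3}\beta h^2$. Every other limit is the sum of a functional of the Airy$_1$ point process and an independent, possibly vanishing, Gaussian. This confirms an expectation of Landon and Sosoe, with a sharp threshold, and describes the two-parameter window at the critical point $(\beta,h)=(1,0)$. The results extend to non-Gaussian disorder without matching of third or fourth moments.
\end{abstract}

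\section{Introduction}

The 2-spin spherical Sherrington--Kirkpatrick (SSK) model in a magnetic field gives a point $\sigma$ of the sphere $\{\sigma\in\R^N:\|\sigma\|_2^2=N\}$ the energy
\begin{equation}
H_N(\sigma)=\frac12\sigma^TM\sigma+h\sqrt N\,v^T\sigma .
\end{equation}
Here $h\ge0$, $v$ is a deterministic unit vector, and $M$ is a real symmetric Wigner matrix with off-diagonal variance $1/N$. With $\omega$ the uniform probability measure on the sphere, the partition function and the free energy are
\begin{equation}
Z_N=\int e^{\beta H_N(\sigma)}\,\dd\omega(\sigma),\qquad F_N=\frac1N\log Z_N .
\end{equation}
We ask for the limiting law of $F_N$ when $\beta$ and $h$ depend on $N$ in an arbitrary way.

\paragraph{Zero magnetic field.} The model goes back to Kosterlitz, Thouless and Jones \cite{KTJ}. For $h=0$ and fixed $\beta$, Baik and Lee \cite{BL} proved that $F_N$ has Gaussian fluctuations if $\beta<1$ and Tracy--Widom fluctuations if $\beta>1$. The transition takes place in the window $\beta-1=O(N^{-1/3}\sqrt{\log N})$, which was studied by Landon \cite{Lan} and by Johnstone, Klochkov, Onatski and Pavlyshyn \cite{JKOP}. The latter authors identified the limit as a sum of independent Gaussian and Tracy--Widom variables, for disorder whose first three moments match the Gaussian ones. The critical zero-field model with Ising spins has been treated recently in \cite{DH,CLSX}. A survey is given in \cite{CL}.

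\paragraph{Nonzero magnetic field.} A fixed field $h>0$ produces Gaussian fluctuations at every temperature \cite{CDP,CS}. Fyodorov and Le Doussal \cite{FD} predicted a crossover at $h\asymp N^{-1/6}$ for the ground state, and Kivimae \cite{Kiv} proved it. At positive temperature, vanishing fields were analyzed by Baik, Collins-Woodfin, Le Doussal and Wu \cite{BCDW}, in part non-rigorously, and by Landon and Sosoe \cite{LS}, whose paper is our starting point. For Gaussian disorder, \cite[Theorem 2.1]{LS} gives a central limit theorem when $c\le\beta\le1-c$, and also when $\beta\asymp1$ and
\[
h^2\ge N^c\big(N^{-1/2}(1-\beta)_+^{1/2}+N^{-1/3}(\beta-1)_++N^{-2/3}\big).
\]
For $\beta\ge1+c$, non-Gaussian limits are obtained there at the two scales $h\asymp N^{-1/6}$ and $h\asymp N^{-1/2}$. Landon and Sosoe expected, but did not prove, Gaussian fluctuations throughout the region
\begin{equation}\label{eq:LS}
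(1-\beta)_++\frac{h^2}{|1-\beta|+h}\ge N^{-1/3+c}.
\end{equation}
To our knowledge, the window around $(\beta,h)=(1,0)$ in which the field competes with the critical fluctuations has not been described before. We prove the following.
\begin{enumerate}
\item A central limit theorem with explicit mean and variance holds as soon as the left side of \eqref{eq:LS}, multiplied by $N^{1/3}$, diverges at any rate (Theorem \ref{thm:gauss}).
\item In the whole complementary region, $\log Z_N$ is a sum of two asymptotically independent terms, one Gaussian and one built from the Airy$_1$ process (Theorem \ref{thm:edge}). The temperature, the field and the Gaussian term all affect the limit when $\beta-1\asymp N^{-1/3}(\log N)^{1/2}$ and $h\asymp N^{-1/3}(\log N)^{1/4}$.
\item These two results yield a necessary and sufficient condition for Gaussian fluctuations (Theorem \ref{thm:iff}).
\end{enumerate}
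No upper bound on $\beta$ is needed, and the disorder may have any distribution with finite moments. For non-Gaussian disorder we assume $\|v\|_\infty\to0$, but only where the left side of \eqref{eq:LS} stays of order one. We do not address the overlaps, which are also studied in \cite{LS}.

\paragraph{Method and related work.} We replace the case-by-case steepest descent analysis by one deterministic estimate: the saddle point approximation of $Z_N$ is correct up to a universal constant factor, for every matrix, temperature and field. The approximation itself, and the representation of $Z_N$ by a sum of noncentral chi-squares, are used in statistics by Kume and Wood \cite{KW}. It then remains to understand $\log\det(z-M)$ and $v^T(z-M)^{-1}v$ jointly, at all distances from the spectral edge.

For the Gaussian orthogonal ensemble (GOE) we use loop equations, following Johansson \cite{Joh} and Bourgade, Mody and Pain \cite{BMP}. Central limit theorems for the log-determinant at the edge appear in \cite{LP,JKOP0,BMP,Mody}, and its asymptotic independence from the top eigenvalue in \cite{JKOP}. The edge limit of the resolvent entry is studied in \cite{Kiv,LS,BGS}. Kwak \cite{Kwak} recently proved edge universality of the spectral measure at a deterministic vector, under much weaker moment assumptions than ours. We pass to general disorder by interpolation and cumulant expansion, as in \cite{LyP}, summing the third order terms isotropically, as in \cite{HKR}. This gives a single comparison formula for both quantities on every scale.

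\subsection{Organization of paper}

Section \ref{sec:main} fixes notation and states the results. Section \ref{sec:rmt} lists the random matrix estimates and Section \ref{sec:rep} the deterministic one. The Gaussian regime is treated in Section \ref{sec:gauss} and the edge regime in Section \ref{sec:edge}. Section \ref{sec:iff} locates the boundary of Gaussian behavior. The appendices prove those estimates of Sections \ref{sec:rmt} and \ref{sec:rep} that are not quoted from the literature.

\section{Main results and notation}\label{sec:main}

The behavior of the model depends on the distance from a deterministic saddle point to the spectral edge. This distance is either much larger than $N^{-2/3}$ or it is $O(N^{-2/3})$, and every sequence of parameters has a subsequence of one of these two types.

\subsection{Notation}

Let $M_{ij}=M_{ji}=N^{-1/2}J_{ij}$, where the $J_{ij}$, $i\le j$, are independent and centered with all moments finite. The off-diagonal variables share one law and the diagonal ones another, neither depending on $N$. We assume $\E J_{12}^2=1$ and put
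\[
w=\E J_{11}^2\ge0,\qquad k_3=\E J_{12}^3,\qquad k_4=\E J_{12}^4-3,\qquad \mu=N^{-1/2}\sum_iv_i\in[-1,1].
\]
We call the disorder Gaussian if all $J_{ij}$ are normal, allowing $J_{ii}=0$. Then $w=2$ is the GOE and $w=0$ is the model of \cite{LS}. The parameters $\beta,h,v$ depend on $N$. Throughout, for some fixed $c_0>0$,
\begin{equation}\label{eq:ass}
\beta\ge c_0,\qquad 0\le h\le c_0^{-1},\qquad\text{and we write}\quad\theta=\beta h^2 .
\end{equation}

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $M$, let $u_i$ be orthonormal eigenvectors, and let $R(z)=(z-M)^{-1}$. With $\rho$ the semicircle law on $[-2,2]$, set
\[
s(z)=\int\frac{\rho(\dd x)}{z-x},\qquad U(z)=\int\log(z-x)\,\rho(\dd x)=\frac{s^2}2-\log s,\qquad q(z)=\sqrt{z-2}\sqrt{z+2}.
\]
Then $|s|\le1$ and
\begin{equation}\label{eq:s}
z=s+\frac1s,\qquad q=\frac1s-s,\qquad s'=-\frac sq=-\frac{s^2}{1-s^2},\qquad(1-s)^2=s\,(z-2).
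\end{equation}
The fluctuating quantities are
\[
L(z)=\sum_i\log(z-\lambda_i)-NU(z),\qquad D(z)=L'(z)=\tr R(z)-Ns(z),\qquad X(z)=v^TR(z)v-s(z).
\]
As in \cite{LS} we use the functions
\[
G(z)=\beta z-\frac1N\sum_i\log(z-\lambda_i)+\theta\,v^TR(z)v,\qquad g(z)=\beta z-U(z)+\theta s(z),
\]
so that $NG=Ng-L+N\theta X$. On $(\lambda_1,\infty)$ the function $G$ is strictly convex and tends to $+\infty$ at both ends. We call its minimizer $\gamma$.

Let $\hs$ be the unique solution in $(0,\min(1,\beta)]$ of
\begin{equation}\label{eq:saddle}
(\beta-\hs)(1-\hs^2)=\theta\hs^2,\qquad\text{and put}\quad\hg=\hs+\hs^{-1},\qquad\tau_N=2N^{1/3}(1-\hs).
\end{equation}
By \eqref{eq:ass}, $\hs$ is bounded away from zero. If $\hs<1$, then $s(\hg)=\hs$ and $g'(\hg)=0$. The number $y=1-\hs$ satisfies $y(\beta-1+y)\asymp\theta$, and hence (with $0/0=0$)
\[
\tau_N\asymp N^{1/3}\Big((1-\beta)_++\frac{h^2}{|1-\beta^{-1}|+h}\Big).
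\]
For $\beta\asymp1$, condition \eqref{eq:LS} thus says that $\tau_N$ grows at least like a power of $N$.

We write $\Rightarrow$ for convergence in distribution and $\cN$ for a standard normal variable. The notation $Y_N=O_\PP(a_N)$ means that $Y_N/a_N$ is tight, and $Y_N=o_\PP(a_N)$ that it tends to zero in probability.

\subsection{Saddle away from the spectral edge (Gaussian regime)}

In this regime we assume that
\begin{equation}\label{eq:deloc}
\text{the disorder is Gaussian,}\qquad\text{or}\qquad(1-\hs)\|v\|_\infty\to0 .
\end{equation}
This holds for the uniform field $v=N^{-1/2}(1,\dots,1)$. It holds for every $v$ if $\hs\to1$. Its role is to prevent a few entries of $M$ from having a visible effect through $v^TMv$. Define
\begin{align*}
C_N&=\frac{w-2}4\hs^2+\frac{k_4}8\hs^4+\frac12\sqrt N\theta\,k_3\mu^2\hs^4,\\
E_N&=\frac N2\big(g(\hg)-1-\log\beta\big)-\frac12\log\frac{g''(\hg)}{\beta^2}-\frac14\log(1-\hs^2)+C_N,\\
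V_N&=-\frac12\log(1-\hs^2)+\frac{N\theta^2\hs^4}4\Big(\frac2{1-\hs^2}+(w-2)\|v\|_4^4\Big)+C_N .
\end{align*}

\begin{thm}[Gaussian regime]\label{thm:gauss}
Assume \eqref{eq:ass}, \eqref{eq:deloc} and $\tau_N\to\infty$. Then
\[
\frac{\log Z_N-E_N}{\sqrt{V_N}}\Rightarrow\cN .
\]
\end{thm}

This covers both parameter regimes of \cite[Theorem 2.1]{LS} and all of \eqref{eq:LS}. The term containing $k_3$ matters when $\beta<1$ is fixed and $h\asymp N^{-1/4}$. There, skewed disorder makes the log-determinant and the field term correlated.

\subsection{Saddle at the spectral edge (edge regime)}

Let $\chi_1>\chi_2>\cdots$ be the Airy$_1$ point process, and let $\xi_1,\xi_2,\dots$ be independent standard normal variables, independent of it. Define the random meromorphic function
\begin{equation}\label{eq:AG}
\cG(\zeta)=\lim_{y\to\infty}\bigg[\sum_{i\ge1}\xi_i^2\Big(\frac1{\zeta-\chi_i}+\frac{\chi_i}{\chi_i^2+y^2}\Big)-\sqrt{\frac y2}\bigg]
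\end{equation}
and, for $\tau\ge0$, the random variable
\begin{equation}
\Xi_\tau=\inf_{x>\chi_1}\big(x+\tau\cG(x)\big).
\end{equation}
We show in Section \ref{sec:edge} that the limit \eqref{eq:AG} exists in probability and that $\Xi_\tau$ is finite. These objects are not new: up to normalization, $\cG$ is the Airy--Green function of \cite{BGS} and $\Xi_\tau$ is the crossover law of \cite{Kiv,LS,BCDW}. The variable $\Xi_0=\chi_1$ has the GOE Tracy--Widom law. Put
\[
b=N^{1/3}(\beta-1),\qquad E_N'=N\Big(\beta+\frac{\beta h^2}2-\frac34-\frac12\log\beta\Big)-\frac{\log N}{12}.
\]

\begin{thm}[Edge regime]\label{thm:edge}
Assume \eqref{eq:ass} and $\tau_N\to\tau\in[0,\infty)$, and let $v$ be arbitrary. Then
\[
\log Z_N=E_N'+\sqrt{\frac{\log N}6}\;\cN_N+\frac{b_+}2\,\Xi^{(N)}+o_\PP\big(\sqrt{\log N}+b_+\big),
\]
where $(\cN_N,\Xi^{(N)})\Rightarrow(\cN,\Xi_\tau)$ and $\cN$ is independent of $\Xi_\tau$.
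\end{thm}

For $\beta\ge1+c$ this contains the limit laws of \cite[Theorems 2.5 and 2.9]{LS} and extends them to general disorder. For $h=0$ it gives the critical window theorem of \cite{JKOP}, in the case of no ferromagnetic coupling, without the assumption $k_3=0$.

\subsection{Boundary of Gaussian behavior and the critical point}

\begin{thm}[Criterion for Gaussian fluctuations]\label{thm:iff}
Assume \eqref{eq:ass} and \eqref{eq:deloc}. There are deterministic $A_N\in\R$ and $B_N>0$ with $(F_N-A_N)/B_N\Rightarrow\cN$ if and only if
\begin{equation}\label{eq:iff}
\frac{(\beta-1)_+}{N^{-1/3}\sqrt{\log N}+N^{1/3}\beta h^2}\to0 .
\end{equation}
\end{thm}

We record three special cases of Theorems \ref{thm:gauss} and \ref{thm:edge}.

\begin{cor}\label{cor:crit}
The following hold for arbitrary $v$.
\begin{enumerate}
\item[(1)] If $\beta=1$ and $h\to0$, then $\log Z_N$, centered at a median and divided by
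$\big(\tfrac16\log N+2^{-3/2}Nh^3\big)^{1/2}$,
converges in distribution to $\cN$. The field therefore starts to affect the fluctuations at $h\asymp N^{-1/3}(\log N)^{1/3}$.
\item[(2)] If $\beta=1+aN^{-1/3}(\log N)^{1/2}$ and $h=h_0N^{-1/3}(\log N)^{1/4}$ with fixed $a>0$ and $h_0\ge0$, then
\[
\frac{\log Z_N-E_N'}{\sqrt{\log N}}\Rightarrow\frac{\cN}{\sqrt6}+\frac a2\,\Xi_{h_0^2/a},
\]
with independent summands.
\item[(3)] If $N^{1/3}h^2\to\tau\in[0,\infty)$, then $N^{2/3}\big(N^{-1}\max_\sigma H_N(\sigma)-1-h^2/2\big)\Rightarrow\Xi_\tau/2$.
\end{enumerate}
\end{cor}

For the GOE, the convergence in (3) is due to Kivimae \cite{Kiv}.

\section{Results from random matrix theory}\label{sec:rmt}

We begin with the results that we quote. The first is the isotropic local law \cite{KY,BEKYY}. The version below, which allows any diagonal variance, is \cite[Theorem 1.9]{HKR} for centered matrices.

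\begin{thm}\label{thm:iso}
Let $M$ be real symmetric with independent centered entries on and above the diagonal. Suppose $N\E M_{ij}^2=1$ for $i\ne j$, and $\E|\sqrt NM_{ij}|^p\le C_p$ for all $i,j,p$. Fix $\delta,\eps,A>0$. For deterministic unit vectors $x,y$, for $|z|\le\delta^{-1}$ and $\eta=\im z\ge N^{-1+\delta}$,
\[
|x^TR(z)y-s(z)\,x^Ty|\le N^\eps\bigg(\sqrt{\frac{|\im s(z)|}{N\eta}}+\frac1{N\eta}\bigg)
\]
with probability at least $1-N^{-A}$, once $N\ge N_0(\delta,\eps,A,(C_p))$.
\end{thm}

Write $\chi_i^N=N^{2/3}(\lambda_i-2)$.

\begin{thm}\label{thm:classical}
\begin{enumerate}
\item[(1)] For our Wigner matrices, $\chi_1^N\Rightarrow\chi_1$ \cite{LY}.
\item[(2)] For the GOE, $(\chi_i^N)_{i\le k}\Rightarrow(\chi_i)_{i\le k}$ for each $k$. Almost surely $\chi_i\to-\infty$, and $\log\PP[\chi_1>y]\sim-\frac23y^{3/2}$ as $y\to\infty$ \cite{RRV}.
\item[(3)] For the GOE, $L(2+\ii)$ is tight. For fixed $z>2$, $L(z)$ converges in distribution to a normal variable with mean $\frac12\log(1-s(z)^2)$ and variance $-2\log(1-s(z)^2)$ \cite{Joh,BL}.
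\item[(4)] A GOE matrix is conjugate, by an orthogonal map fixing $e_1$, to a symmetric tridiagonal matrix $\tilde W$ with independent entries on and above the diagonal. Here $\tilde W_{kk}$ is centered normal with variance $2/N$, and $\sqrt N\tilde W_{k,k+1}$ has the chi distribution with $N-k$ degrees of freedom \cite{DE}.
\end{enumerate}
\end{thm}

By orthogonal invariance, the weights $((v^Tu_i)^2)_{i\le N}$ of a GOE matrix are independent of its eigenvalues and are distributed as $(\xi_i^2/\sum_{j\le N}\xi_j^2)_{i\le N}$.

We need two further facts about the GOE that are free of factors $N^\eps$. They are close to results of \cite{BMP} and \cite{JKOP}, respectively. Appendix \ref{a:goe} contains short proofs.

\begin{lem}\label{lem:goe}
Let $\re z\ge0$ and $\im z>0$, and put $r=|z-2|$ and $y=\im z/r$. For the GOE, with a universal constant $C$,
\[
\E|D(z)|^2\le\frac C{y^5r^2},\qquad\E|X(z)|^2\le\frac C{y^5}\Big(\frac1{N\sqrt r}+\frac1{N^2r^2}\Big).
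\]
\end{lem}

A \emph{scale} is a bounded sequence $\kappa=\kappa_N\ge N^{-2/3}$. Given a scale, define
\[
\Lambda=N\kappa^{3/2},\qquad\Psi=N^{-1/2}\kappa^{-1/4},\qquad\sD(\zeta)=\kappa D(2+\kappa\zeta),\qquad\sX(\zeta)=\Psi^{-1}X(2+\kappa\zeta).
\]
If $\kappa\to0$, define also
\begin{equation}\label{eq:NN}
\ell=\sqrt{\log(1/\kappa)},\qquad\cN_N=-\frac1\ell\Big(\re L(2+\ii\kappa)+\frac{\ell^2}4\Big).
\end{equation}

\begin{prop}\label{prop:logdet}
For the GOE, any scale $\kappa\to0$ and any fixed $k$, we have $(\cN_N,\chi^N_1,\dots,\chi^N_k)\Rightarrow(\cN,\chi_1,\dots,\chi_k)$, with $\cN$ independent of $(\chi_i)$.
\end{prop}

\subsection{Comparison of $M$ to the GOE}

Let $W$ be a GOE matrix independent of $M$, and let $M_t=\sqrt t\,M+\sqrt{1-t}\,W$. Fix $m$ and $K$, and take points $z_p=2+\kappa\zeta_p$, $p\le m$, with
\begin{equation}\label{eq:points}
K^{-1}\le|\zeta_p|\le K,\qquad\im\zeta_p\ge N^{-1/100},\qquad\re z_p\ge0 .
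\end{equation}
Let $\mathbf O_t=\big(L(z_p),\sD(\zeta_p),\sX(\zeta_p)\big)_{p\le m}$, computed for the matrix $M_t$. We regard it as an element of $\CC^{3m}=\R^{6m}$. Let $\sA_k$ and $\sB_k$ be the real directional derivatives along the deterministic vectors
\[
\mathbf a_k=\big(s(z_p)^k,\ \kappa\,(s^k)'(z_p),\ 0\big)_{p\le m},\qquad\mathbf b_k=\big(0,\ 0,\ \kappa^{1/4}s(z_p)^k\big)_{p\le m}.
\]
These vectors are bounded, since $|\kappa s'(z_p)|\le C\sqrt\kappa$ by \eqref{eq:s}. The following is proved in Appendix \ref{a:compare}.

\begin{prop}\label{prop:compare}
Suppose that the disorder is Gaussian or that $\kappa\|v\|_\infty\to0$. Let $\Phi:\R^{6m}\to\CC$ be smooth, with derivatives of orders $1$ to $5$ bounded by $K$. Then, uniformly in $t\in(0,1)$, in $\Phi$ and in the points \eqref{eq:points},
\[
\frac{\dd}{\dd t}\E\,\Phi(\mathbf O_t)=\E\,(\mathcal L_t\Phi)(\mathbf O_t)+o(1),
\]
where
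\[
\mathcal L_t=\frac{w-2}2\big(\sA_1^2-\sA_2+\|v\|_4^4\,\sB_2^2\big)+\frac32\sqrt t\,k_3\mu^2\big(\sB_4-\sA_2\sB_2\big)+\frac{t\,k_4}2\big(\sA_2^2-\sA_4\big).
\]
\end{prop}

\begin{cor}\label{cor:compare}
Let $\kappa\to0$, let $v$ be arbitrary, and let $\Phi$ be a fixed smooth function with bounded derivatives. The expectations of $\Phi\big(\cN_N,(\sD(\zeta_p),\sX(\zeta_p))_{p\le m}\big)$ for $M$ and for the GOE differ by $o(1)$.
\end{cor}

\begin{proof}
Add $\zeta=\ii$ to the points. The $\sD$ and $\sX$ components of $\mathbf a_k$ and $\mathbf b_k$ tend to zero, and each derivative in $L$ carries a factor $1/\ell$. So the term containing $\mathcal L_t$ is $o(1)$.
\end{proof}

\section{Representation formula}\label{sec:rep}

The estimate of this section is deterministic. It makes no assumption on the distance from the saddle to the spectrum. The proof is in Appendix \ref{a:rep}.

\begin{prop}\label{prop:rep}
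Let $M$ be any real symmetric matrix, $v$ a unit vector, $\beta>0$ and $h\ge0$. Define $\mathcal E$ by
\[
2\log Z_N=NG(\gamma)-N(1+\log\beta)-\log\frac{G''(\gamma)}{\beta^2}+\mathcal E .
\]
Then $|\mathcal E|$ is bounded by a universal constant. Moreover, $\mathcal E\to0$ along any sequence with $N\to\infty$ and $N(\gamma-\lambda_1)^2G''(\gamma)\to\infty$.
\end{prop}

\section{Gaussian regime}\label{sec:gauss}

In this section we work under the hypotheses of Theorem \ref{thm:gauss}, at the scale $\kappa=\hg-2=(1-\hs)^2/\hs$. Then $\Lambda\asymp\tau_N^3\to\infty$, and Proposition \ref{prop:compare} applies by \eqref{eq:deloc}. By Theorem \ref{thm:classical}(1), the event $\Omega=\{\lambda_1<2+\kappa/4\}$ has probability tending to one. On $\Omega$, the functions $\sD$ and $\sX$ are holomorphic in the disc $|\zeta-1|<3/4$. All quantities evaluated at real points are understood on $\Omega$.

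\subsection{Free energy expansion}

We first carry the estimates of Section \ref{sec:rmt} down to the real axis.

\begin{lem}\label{lem:disc}
We have $\sup_{|\zeta-1|\le2/3}\big(|\sD(\zeta)|+|\sX(\zeta)|\big)=O_\PP(1)$ and $L(\hg)=\re L(2+\ii\kappa)+O_\PP(1)$.
\end{lem}

\begin{proof}
Let $f$ be $\sD$ or $\sX$. We claim that for nonreal $\zeta$ with $\re\zeta\ge0$ and $1/4\le|\zeta|\le2$,
\begin{equation}\label{eq:crude}
\E|f(\zeta)|\le C|\im\zeta|^{-101}.
\end{equation}
By conjugation symmetry we may take $\im\zeta>0$. If $\im\zeta\ge N^{-1/100}$, Lemma \ref{lem:goe} gives $\E|f(\zeta)|\le C(\im\zeta)^{-5/2}$ for the GOE. Proposition \ref{prop:compare} with $\Phi=(1+|f(\zeta)|^2)^{1/2}$ shows that passing to $M$ changes this by $O(1)$. If $\im\zeta<N^{-1/100}$, then \eqref{eq:crude} follows from the deterministic bound $|f(\zeta)|\le2N/\im\zeta$.

On $\Omega$ the function $\log(1+|f|)$ is subharmonic and nonnegative in $|\zeta-1|<3/4$. Its supremum over $|\zeta-1|\le2/3$ is therefore at most a constant times its area integral over the larger disc. By Jensen's inequality and \eqref{eq:crude}, that integral has bounded expectation, because $\log|\im\zeta|$ is locally integrable. This proves the first claim.

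For the second, integrate $\sD$ along the arc of the unit circle from $1$ to $\ii$. Use the first claim where $|\zeta-1|\le2/3$ and \eqref{eq:crude} on the rest of the arc.
\end{proof}

\begin{prop}\label{prop:expand}
With $\Sigma=1+N\theta\Psi$,
\[
2\log Z_N=N\big(g(\hg)-1-\log\beta\big)-\log\frac{g''(\hg)}{\beta^2}-L(\hg)+N\theta X(\hg)+o_\PP(\Sigma).
\]
\end{prop}

\begin{proof}
Let $I=[\hg-\kappa/2,\hg+\kappa/2]$ and $\Delta=NG-Ng=-L+N\theta X$. Lemma \ref{lem:disc} and Cauchy's estimates give
\[
\sup_I\big(\kappa|\Delta'|+\kappa^2|\Delta''|\big)=O_\PP(\Sigma).
\]
On $I$ we have $g''\asymp\kappa^{-1/2}+\theta\kappa^{-3/2}$ and $|g'''|\le6g''/\kappa$. In particular
\[
\kappa^2Ng''\asymp\sqrt\Lambda\,\big(\sqrt\Lambda+N\theta\Psi\big)\ge\sqrt\Lambda\,\Sigma .
\]
Hence $G''/g''=1+O_\PP(\Lambda^{-1/2})$ uniformly on $I$. Since $NG'(\hg)=\Delta'(\hg)=O_\PP(\Sigma/\kappa)$, the zero $\gamma$ of $G'$ satisfies $\gamma-\hg=O_\PP(\kappa\Lambda^{-1/2})$. By convexity,
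\[
0\le NG(\hg)-NG(\gamma)\le|NG'(\hg)|\,|\gamma-\hg|=O_\PP(\Sigma\Lambda^{-1/2}).
\]
We also obtain $G''(\gamma)/g''(\hg)\to1$ in probability, and $N(\gamma-\lambda_1)^2G''(\gamma)\ge c\Lambda$ with probability tending to one. Now apply Proposition \ref{prop:rep}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}

First let $M$ be a GOE matrix. Put $d_i=(\hg-\lambda_i)^{-1}-N^{-1}\tr R(\hg)$, so that $\sum_i d_i=0$. Given the eigenvalues, $X(\hg)$ is distributed as
\[
\frac{D(\hg)}N+\frac{\sum_id_i(\xi_i^2-1)}{\sum_i\xi_i^2}.
\]
By Lemma \ref{lem:disc} the first term is $O_\PP(1/(N\kappa))=o_\PP(\Psi)$, and
\[
\sum_id_i^2=-Ns'(\hg)-D'(\hg)-N\Big(\hs+\frac{D(\hg)}N\Big)^2=\frac{N\hs^4}{1-\hs^2}+O_\PP(\kappa^{-2}).
\]
The main term is of order $\Lambda\kappa^{-2}$, while $\max_id_i^2\le C\kappa^{-2}$ on $\Omega$. Lindeberg's theorem, applied conditionally on the eigenvalues, gives
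\begin{equation}\label{eq:Xgoe}
\Big(\frac{N(1-\hs^2)}{2\hs^4}\Big)^{1/2}X(\hg)\Rightarrow\cN,\quad\text{asymptotically independently of the eigenvalues.}
\end{equation}
We now turn to general $M$. By passing to subsequences we may assume that $\kappa$ converges.

\emph{Case 1: $\kappa\to0$.} Here $1-\hs^2\sim2\sqrt\kappa$. By \eqref{eq:Xgoe} and Proposition \ref{prop:logdet}, for the GOE the pair $(\cN_N,\sX(1))$ converges to two independent standard normal variables. By Lemma \ref{lem:disc}, $\sX(1+\ii N^{-1/100})-\sX(1)=o_\PP(1)$ for both ensembles. So Corollary \ref{cor:compare} gives the same limit for $M$. By Lemma \ref{lem:disc} again,
\[
-L(\hg)+N\theta X(\hg)=\frac{\ell^2}4+\ell\,\cN_N+N\theta\Psi\,\sX(1)+O_\PP(1).
\]
Finally, $-\log(1-\hs^2)=\ell^2/2+O(1)$ and $C_N=O(1+\sqrt N\theta)=o(\ell+N\theta\Psi)$, so that $4V_N\sim\ell^2+(N\theta\Psi)^2$. The theorem follows from Proposition \ref{prop:expand}.

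\emph{Case 2: $\kappa\to\kappa_\infty>0$.} We may assume that $\mu$ and $\|v\|_4$ converge, and that $\sqrt N\theta$ converges in $[0,\infty]$. For the GOE, Lemma \ref{lem:disc} gives $L(\hg)=L(2+\kappa_\infty)+o_\PP(1)$. The limit of $(L(\hg),\sqrt NX(\hg))$ is then given by Theorem \ref{thm:classical}(3) and \eqref{eq:Xgoe}.

Take $\zeta=1+\ii N^{-1/100}$ and $z=2+\kappa\zeta$. For fixed real $x_1,x_2$, apply Proposition \ref{prop:compare} to
\[
\Phi=\exp\big(\ii x_1\re L(z)+\ii x_2\kappa^{-1/4}\re\sX(\zeta)\big).
\]
We have $\sA_k\Phi=(\ii x_1\hs^k+o(1))\Phi$ and $\sB_k\Phi=(\ii x_2\hs^k+o(1))\Phi$, with deterministic factors. Thus $\E\Phi(\mathbf O_t)$ solves a scalar linear differential equation up to $o(1)$. Integrating it gives $\E\Phi(\mathbf O_1)=e^{\Gamma}\,\E\Phi(\mathbf O_0)+o(1)$, where
\[
\Gamma=-\frac{w-2}2\big(x_1^2\hs^2+\ii x_1\hs^2+x_2^2\|v\|_4^4\hs^4\big)+k_3\mu^2\hs^4(\ii x_2+x_1x_2)-\frac{k_4}4\hs^4(x_1^2+\ii x_1).
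\]
By Lemma \ref{lem:disc} we may replace $z$ by $\hg$. Hence $(L(\hg),\sqrt NX(\hg))$ is asymptotically Gaussian with mean
\[
\Big(\tfrac12\log(1-\hs^2)-\tfrac{w-2}2\hs^2-\tfrac{k_4}4\hs^4,\ \ k_3\mu^2\hs^4\Big)
\]
and covariance matrix
\[
\begin{pmatrix}w\hs^2+2\sum_{k\ge3}\hs^{2k}/k&0\\0&2\hs^6/(1-\hs^2)\end{pmatrix}
+\hs^4\begin{pmatrix}1+k_4/2&-k_3\mu^2\\-k_3\mu^2&2+(w-2)\|v\|_4^4\end{pmatrix}.
\]
The limit of the first matrix is positive definite. The limit of the second is positive semidefinite. Indeed, for Gaussian disorder it is diagonal with nonnegative entries. Otherwise $\|v\|_4\to0$ by \eqref{eq:deloc}, and $k_3^2=(\E J_{12}(J_{12}^2-1))^2\le k_4+2$.

The variance of this Gaussian vector in the direction $(-1,\sqrt N\theta)$ equals $4V_N$. Therefore $V_N\asymp\Sigma^2$, and Proposition \ref{prop:expand} completes the proof. \qed

\section{Edge regime}\label{sec:edge}

In this section $n=N^{1/3}$ and the scale is $\kappa=n^{-2}$, so that $\Psi=1/n$ and $\ell^2=\frac23\log N$. The variable $\cN_N$ is given by \eqref{eq:NN}. With $\omega_i=N(v^Tu_i)^2$, define
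\[
\cT_N(\zeta)=\sum_i\frac1{\zeta-\chi_i^N}-n,\qquad\cG_N(\zeta)=\sum_i\frac{\omega_i}{\zeta-\chi_i^N}-n .
\]
For $\im\zeta>0$ we have
\begin{equation}\label{eq:TG}
\cT_N(\zeta)-\sD(\zeta)=\cG_N(\zeta)-\sX(\zeta)=n\big(s(2+\zeta/n^2)-1\big)\to-\sqrt\zeta .
\end{equation}
Let $\cT$ be defined by \eqref{eq:AG} with every $\xi_i^2$ replaced by $1$.

\subsection{Convergence at the edge}

Let $\mathcal H$ be the space of holomorphic functions on the upper half plane with $\im f\le0$, under locally uniform convergence. Each $f\in\mathcal H$ has a Nevanlinna representation
\begin{equation}\label{eq:nev}
f(\zeta)=\re f(\ii)-c_f\zeta+\int\Big(\frac1{\zeta-x}+\frac x{1+x^2}\Big)\nu_f(\dd x),\qquad c_f+\int\frac{\nu_f(\dd x)}{1+x^2}=-\im f(\ii),
\end{equation}
with $c_f\ge0$ and $\nu_f$ a positive measure. We use three standard consequences. The sets $\{|f(\ii)|\le C\}$ are compact. If $f_N\to f$, then $\nu_{f_N}\to\nu_f$ vaguely. If in addition $\nu_{f_N}$ is supported in $(-\infty,a_N]$ and $a_N\to a$, then by \eqref{eq:nev} and Vitali's theorem the convergence is locally uniform on $\CC\setminus(-\infty,a]$.

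\begin{prop}\label{prop:edge}
The limits defining $\cT$ and $\cG$ exist in probability. For our Wigner matrices and any $v$,
\[
(\cN_N,\cT_N,\cG_N,\chi_1^N)\Rightarrow(\cN,\cT,\cG,\chi_1)\quad\text{in }\R\times\mathcal H^2\times\R,
\]
with $\cN$ independent of $(\chi_i,\xi_i)_{i\ge1}$. Almost surely, $\cG'(x)\to0$ and $\cT(x)\to-\infty$ as $x\to+\infty$.
\end{prop}

\begin{proof}
Consider first the GOE. By Lemma \ref{lem:goe} and \eqref{eq:TG}, the values $\cT_N(\ii)$ and $\cG_N(\ii)$ are tight, so $(\cT_N,\cG_N)$ is tight in $\mathcal H^2$. Take a subsequential limit $(\cT^*,\cG^*)$, jointly with $\cN_N$ and the sequences $(\chi_i^N)$ and $(\omega_i)$. By Proposition \ref{prop:logdet} and orthogonal invariance, the last three converge to the independent objects $\cN$, $(\chi_i)$ and $(\xi_i^2)$. Since $\chi_i\to-\infty$, vague convergence gives $\nu_{\cT^*}=\sum\delta_{\chi_i}$ and $\nu_{\cG^*}=\sum\xi_i^2\delta_{\chi_i}$. Lemma \ref{lem:goe} and Fatou's lemma give
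\begin{equation}\label{eq:infty}
\E|\cT^*(\ii y)+\sqrt{\ii y}|^2+\E|\cG^*(\ii y)+\sqrt{\ii y}|^2\le Cy^{-1/2},\qquad y\ge1 .
\end{equation}
As $c_f=-\lim_{y\to\infty}f(\ii y)/(\ii y)$, neither function has a linear term. By \eqref{eq:nev}, the series in \eqref{eq:AG} then converges absolutely and equals $\cG^*(\zeta)-\re\cG^*(\ii y)$. By \eqref{eq:infty}, the limit \eqref{eq:AG} exists in probability and equals $\cG^*$. The same holds for $\cT^*$. Both are thus measurable functions of $(\chi_i,\xi_i^2)$, which proves the convergence for the GOE.

For general $M$, Corollary \ref{cor:compare} and \eqref{eq:TG} show that the finite-dimensional distributions of $(\cN_N,\cT_N,\cG_N)$ have the same limits. This also gives tightness in $\R\times\mathcal H^2$, and hence convergence. The variables $\chi_1^N$ are tight. In any joint subsequential limit, vague convergence of the counting measures forces the limit of $\chi_1^N$ to be the largest atom of $\nu_{\cT}$, which is $\chi_1$.

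Since $\sum\xi_i^2/(1+\chi_i^2)<\infty$, dominated convergence gives $\cG'(x)=-\sum\xi_i^2(x-\chi_i)^{-2}\to0$. Next, $\sum(1+|\chi_i|)^{-1}=\infty$ almost surely, for otherwise $\cT(\ii y)$ would stay bounded as $y\to\infty$, contradicting \eqref{eq:infty}. So for $x_0>\chi_1$, monotone convergence gives
\[
\cT(x_0)-\cT(x)=\sum_i\Big(\frac1{x_0-\chi_i}-\frac1{x-\chi_i}\Big)\to\infty\qquad(x\to\infty).\qedhere
\]
\end{proof}

The next lemma lets us pass to the limit in an infimum, even when the minimizer approaches the top eigenvalue.

\begin{lem}\label{lem:convex}
Let $f_N$ be convex and differentiable on $(a_N,\infty)$, with $a_N\to a\in\R$. Suppose that $f_N\to f$ and $f_N'\to f'$ locally uniformly on $(a,\infty)$, and that $f'(x_*)>0$ for some $x_*>a$. Then $\inf f_N\to\inf f>-\infty$.
\end{lem}

\begin{proof}
For large $N$, both $f_N$ and $f$ increase beyond $x_*$. For small $\delta>0$, the convergence is uniform on $[a+\delta,x_*]$. For $a_N<x\le a+\delta$, convexity gives $f_N(x)\ge f_N(a+\delta)-f_N'(x_*)(a+\delta-a_N)$, and likewise for $f$. Let $N\to\infty$ and then $\delta\to0$.
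\end{proof}

\subsection{Proof of Theorem \ref{thm:edge}}

Put $\vartheta=n^2\theta$. Multiplying \eqref{eq:saddle} by $n^2$ gives
\begin{equation}\label{eq:tau}
\tau_N\Big(b+\frac{\tau_N}2\Big)=\frac{2\hs^2}{1+\hs}\,\vartheta,\qquad b+\frac{\tau_N}2=n(\beta-\hs)\ge0 .
\end{equation}
Since $\tau_N\to\tau$, we have $\hs\to1$, $b\ge-C$ and $\vartheta\le C(1+b_+)$. If $b\to\infty$, then $\vartheta/b\to\tau$.

For real $x>\chi_1^N$ define, integrating along the line segment,
\[
\phi_N(x)=bx-\re\int_\ii^x\cT_N(\zeta)\,\dd\zeta+\vartheta\,\cG_N(x),\qquad\Xi^{(N)}=\inf_{x>\chi_1^N}\big(x+\tau\cG_N(x)\big).
\]
Directly from the definitions,
\[
NG(2+x/n^2)=N(2\beta+\theta)-\log|\det(2+\ii/n^2-M)|+\phi_N(x).
\]
Since $U(2)=1/2$ and $|U'(z)-1|\le|z-2|^{1/2}$, we have $N\re U(2+\ii/n^2)=N/2+O(1)$. The logarithm above therefore equals $N/2-\ell^2/4-\ell\cN_N+O(1)$. Let $x_N=n^2(\gamma-2)$ be the minimizer of $\phi_N$, so that $G''(\gamma)=n\phi_N''(x_N)$. Proposition \ref{prop:rep} gives
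\[
2\log Z_N=2E_N'+\ell\cN_N+\min\phi_N-\log\phi_N''(x_N)+2\log\beta+O(1).
\]
Let $B=\max(b,1)$. Then $\log\beta=O(\log2B)$ and $\log2B=o(\ell+b_+)$. It remains to show that $(\cN_N,\Xi^{(N)})\Rightarrow(\cN,\Xi_\tau)$ and
\begin{equation}\label{eq:remain}
\min\phi_N-\log\phi_N''(x_N)-b_+\Xi^{(N)}=o_\PP(\ell+b_+).
\end{equation}

These statements involve only the variables in Proposition \ref{prop:edge}. By Skorokhod's theorem we may assume that the convergence there is almost sure. We fix a realization, on which the constants below may depend. Then $\cT_N\to\cT$ and $\cG_N\to\cG$ locally uniformly on $\CC\setminus(-\infty,\chi_1]$. Since $1+\tau\cG'(x)\to1$ as $x\to\infty$, Lemma \ref{lem:convex} gives $\Xi^{(N)}\to\Xi_\tau\in\R$.

To prove \eqref{eq:remain}, we may assume that either $b\to\infty$ or $(b,\vartheta)$ has a finite limit $(b_\infty,\vartheta_\infty)$. In the first case $\phi_N/b\to x+\tau\cG(x)$, and Lemma \ref{lem:convex} gives $\min\phi_N=b\,\Xi_\tau+o(b)$. In the second case $\phi_N$ converges to a function with derivative $b_\infty-\cT+\vartheta_\infty\cG'$. This derivative tends to $+\infty$ with $x$, so $\min\phi_N=O(1)$ by the same lemma. In both cases
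\[
\min\phi_N=b_+\Xi^{(N)}+o(b_+)+O(1).
\]
In both cases there is also an $x_*$ such that, for large $N$, $x_N<x_*$ and $\phi_N'(x_*+1)\le CB$.

It remains to bound the second derivative
\[
\phi_N''(x)=\sum_i\frac1{(x-\chi_i^N)^2}+2\vartheta\sum_i\frac{\omega_i}{(x-\chi_i^N)^3}
\]
at $x_N$. Let $d=x_N-\chi_1^N$. Then $d\le C$, so $\phi_N''(x_N)\ge d^{-2}\ge c$. For $y\ge0$ we have $\phi_N''(x_N+y)\ge(d+y)^{-2}$, and for $0\le y\le d$ we have $\phi_N''(x_N+y)\ge\phi_N''(x_N)/8$. Therefore
\[
CB\ge\phi_N'(x_N+1)=\int_0^1\phi_N''(x_N+y)\,\dd y\ge\max\Big(\frac1{d(d+1)},\ \frac{\min(d,1)}8\,\phi_N''(x_N)\Big).
\]
The first entry gives $d\ge c/B$, and the second then gives $\phi_N''(x_N)\le CB^2$. So $\log\phi_N''(x_N)=O(\log2B)$, and \eqref{eq:remain} follows. \qed

\section{Boundary of Gaussian behavior}\label{sec:iff}

To prove Theorem \ref{thm:iff} we must know that $\Xi_\tau$ is never Gaussian. We insert test vectors in the tridiagonal model, in the spirit of the variational arguments of \cite{RRV}.

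\begin{lem}\label{lem:tail}
For every $\tau\in[0,\infty)$, $\ y^{-2}\log\PP[\Xi_\tau>y]\to0$ as $y\to\infty$.
\end{lem}

\begin{proof}
For $\tau=0$ this follows from Theorem \ref{thm:classical}(2). Let $\tau>0$. Choose a smooth, compactly supported $\varphi$ on $[0,\infty)$ that equals $1$ near $0$ and has $\int\varphi^2=1/\tau$. Under these constraints $\int\varphi^4$ can be made arbitrarily large, by including a tall narrow bump.

Take the GOE with $v=e_1$, in its tridiagonal form $\tilde W$, and put $f_k=\varphi(k/n)$. For large $N$, $f_1=1$. For $z>\lambda_1$ the matrix $z-\tilde W$ is positive definite, so $e_1^T(z-\tilde W)^{-1}e_1\ge2f_1-f^T(z-\tilde W)f$. This says that $\cG_N(x)\ge Q_N-x\|f\|_2^2/n$ for all $x>\chi_1^N$, where
\[
Q_N=-n\sum_k(f_{k+1}-f_k)^2+n\sum_k\tilde W_{kk}f_k^2+2n\sum_k(\tilde W_{k,k+1}-1)f_kf_{k+1}.
\]
For $k=O(n)$, the entry $\tilde W_{k,k+1}$ has mean $1-k/(2N)+O(1/N)$, variance $(1+o(1))/(2N)$ and fourth central moment $O(N^{-2})$. By Lyapunov's theorem $Q_N\Rightarrow Q$, where $Q$ is normal with mean $-\int(\varphi'(u)^2+u\varphi(u)^2)\,\dd u$ and variance $4\int\varphi^4$. Also $\|f\|_2^2/n\to1/\tau$.

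In a joint subsequential limit with Proposition \ref{prop:edge}, we get $\cG(x)\ge Q-x/\tau$ for all $x>\chi_1$. That is, $\Xi_\tau\ge\tau Q$. So $\Xi_\tau$ stochastically dominates normal variables of arbitrarily large variance, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
In the notation of Section \ref{sec:edge}, condition \eqref{eq:iff} reads $b_+=o(\ell+\vartheta)$. Note that \eqref{eq:tau} holds for all parameters.

Suppose that \eqref{eq:iff} holds. Every subsequence has a further subsequence on which $\tau_N$ converges in $[0,\infty]$. If the limit is infinite, Theorem \ref{thm:gauss} gives a Gaussian limit. If it is finite, then $\vartheta\le C(1+b_+)$ by \eqref{eq:tau}. This forces $b_+=o(\ell)$, and Theorem \ref{thm:edge} gives a Gaussian limit. To normalize the full sequence, let $A_N$ be a median of $F_N$ and let $B_N$ be the ratio of the interquartile ranges of $F_N$ and $\cN$.

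Suppose that \eqref{eq:iff} fails. Along a subsequence, $b\ge c(\ell+\vartheta)$. By \eqref{eq:tau}, $\tau_N\le\vartheta/b\le1/c$. Along a further subsequence, $\tau_N\to\tau<\infty$ and $\ell/b\to a<\infty$. Theorem \ref{thm:edge} gives $2(\log Z_N-E_N')/b\Rightarrow\Xi_\tau+a\cN$. By independence, $\PP[\Xi_\tau+a\cN>y]\ge\frac12\PP[\Xi_\tau>y]$. By Lemma \ref{lem:tail} the limit is neither Gaussian nor constant. The convergence of types theorem now rules out a Gaussian limit under any normalization.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
(1) By \eqref{eq:saddle}, $1-\hs=(1+o(1))h/\sqrt2$, so \eqref{eq:deloc} holds. Along subsequences on which $Nh^3$ converges to a finite limit, apply Theorem \ref{thm:edge} with $b=0$. If $Nh^3\to\infty$, apply Theorem \ref{thm:gauss}, where
\[
V_N\sim\tfrac12\log(1/h)+2^{-3/2}Nh^3\sim\tfrac16\log N+2^{-3/2}Nh^3 .
\]

(2) If $b\to\infty$ and $\vartheta/b\to\tau<\infty$, then \eqref{eq:tau} shows first that $\tau_N$ is bounded and then that $\tau_N\to\tau$. Here $b=a\sqrt{\log N}$ and $\vartheta/b\to h_0^2/a$, so Theorem \ref{thm:edge} applies.

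(3) For fixed $N$, $\beta^{-1}\log Z_N\to\max H_N$ as $\beta\to\infty$. Choose $\beta=\beta_N\ge N$ so large that the two differ by at most $1$ with probability at least $1-1/N$. Then $\vartheta/b\to\tau$, so $\tau_N\to\tau$. Divide the expansion of Theorem \ref{thm:edge} by $\beta N^{1/3}$.
\end{proof}

\appendix

\section{Proof of the representation formula}\label{a:rep}

For a finite positive measure $\nu$ on $[0,\sqrt2]$, let
\[
\mathcal K_\nu(u)=\frac{u^2}2\int\frac{\nu(\dd x)}{1-xu}.
\]
For $x>0$ and imaginary $u$ we have $u^2/(1-xu)=x^{-3}\int_0^\infty(e^{uy}-1-uy)e^{-y/x}\,\dd y$. By the L\'evy--Khintchine formula, there is therefore a centered law $P_\nu$ with $\int e^{uy}P_\nu(\dd y)=e^{\mathcal K_\nu(u)}$ for $u\in\ii\R$. It satisfies $P_\nu=P_{\nu/2}*P_{\nu/2}$.

\begin{lem}\label{lem:density}
If $\nu$ is a probability measure on $[0,\sqrt2]$, then $P_\nu$ has a continuous density $p_\nu$ on $(-1/8,\infty)$. The map $\nu\mapsto p_\nu(0)$ is weakly continuous, and it is bounded above and below by positive universal constants.
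\end{lem}

\begin{proof}
Let $\nu$ have total mass $1$ or $1/2$. Take $u=re^{\ii\alpha}$ with $\pi/3\le\alpha\le\pi/2$. For $x\ge0$, the argument of $u^2/(1-xu)$ lies in $[2\alpha,\pi+\alpha)$. So $\re\mathcal K_\nu\le0$ in this sector and in its conjugate. For $\alpha=\pi/3$ the cosine of the argument is at most $-1/2$, and hence
\begin{equation}\label{eq:ray}
\re\mathcal K_\nu(re^{\pm\ii\pi/3})\le-\frac{r^2}{8(1+\sqrt2\,r)}.
\end{equation}
Let $\mathcal C$ be the contour formed by these two rays, oriented upward. The convolution of $P_\nu$ with a centered normal law of variance $\eps$ has density
\[
\frac1{2\pi\ii}\int_{\ii\R}e^{\mathcal K_\nu(u)+\eps u^2/2-uy}\,\dd u .
\]
In the two sectors the integrand is bounded by $e^{-\eps r^2/4+r|y|}$, so we may replace $\ii\R$ by $\mathcal C$. For $y>-1/8$ we have $|e^{-uy}|\le e^{r/16}$ on $\mathcal C$, and $1/16<1/(8\sqrt2)$. By \eqref{eq:ray} and dominated convergence we may let $\eps\to0$. It follows that on $(-1/8,\infty)$ the law $P_\nu$ has the density
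\[
p_\nu(y)=\frac1{2\pi\ii}\int_{\mathcal C}e^{\mathcal K_\nu(u)-uy}\,\dd u .
\]
By the same bound, this is real analytic in $y$ and weakly continuous in $\nu$.

Now let $\nu$ be a probability measure. The law $P_{\nu/2}$ is centered, so it charges $[0,\infty)$. Hence the analytic function $p_{\nu/2}\ge0$ is not identically zero, and its zeros are isolated. From $P_\nu=P_{\nu/2}*P_{\nu/2}$ and continuity,
\[
p_\nu(0)\ge\int_{-1/16}^{1/16}p_{\nu/2}(y)\,p_{\nu/2}(-y)\,\dd y>0 .
\]
The uniform bounds follow because the probability measures on $[0,\sqrt2]$ form a compact set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Let $Y\in\R^N$ be the Gaussian vector with density proportional to $\exp(\beta H_N(y)-\beta\gamma\|y\|_2^2/2)$. Its mean is $h\sqrt NR(\gamma)v$, its covariance is $\beta^{-1}R(\gamma)$, and the normalizing constant is $(2\pi/\beta)^{N/2}e^{N(G(\gamma)-\beta\gamma)/2}$. In polar coordinates we see that $S=\beta\|Y\|_2^2$ has a continuous density $p_S$ on $(0,\infty)$, and that
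\begin{equation}\label{eq:polar}
Z_N=\Gamma(N/2)\Big(\frac2{\beta N}\Big)^{N/2}\beta N\,e^{NG(\gamma)/2}\,p_S(\beta N).
\end{equation}
Put $a_i=(\gamma-\lambda_i)^{-1}$ and $c_i=2\sqrt{N\theta}\,a_i^{3/2}\,v^Tu_i$. In the eigenbasis of $M$,
\[
S-\E S\stackrel{d}{=}\sum_i\big(a_i(\xi_i^2-1)+c_i\xi_i\big),\qquad\E S=\beta N-NG'(\gamma)=\beta N,
\]
and $\operatorname{Var}S=\sum_i(2a_i^2+c_i^2)=2NG''(\gamma)$. For $a>0$, $c\in\R$ and imaginary $u$,
\[
\log\E e^{u(a(\xi_1^2-1)+c\xi_1)}=-au-\frac12\log(1-2au)+\frac{c^2u^2}{2(1-2au)}=\frac{u^2}2\Big(\int_0^{2a}\frac{x\,\dd x}{1-xu}+\frac{c^2}{1-2au}\Big).
\]
So $(S-\E S)/\sqrt{\operatorname{Var}S}$ has law $P_\nu$ for a probability measure $\nu$ supported in $[0,\varrho]$, where
\[
\varrho=\frac{2a_1}{\sqrt{\operatorname{Var}S}}=\Big(\frac2{N(\gamma-\lambda_1)^2G''(\gamma)}\Big)^{1/2}\le\sqrt2 .
\]
Thus $p_S(\beta N)=p_\nu(0)/\sqrt{2NG''(\gamma)}$. By \eqref{eq:polar} and Stirling's formula, $\mathcal E=2\log\big(\sqrt{2\pi}\,p_\nu(0)\big)+O(1/N)$. This is bounded by Lemma \ref{lem:density}. If $\varrho\to0$, then $\nu\to\delta_0$ and $p_\nu(0)\to p_{\delta_0}(0)=(2\pi)^{-1/2}$.
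\end{proof}

\section{Proofs of the estimates for the GOE}\label{a:goe}

The ordered GOE eigenvalues have density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)\,e^{-N\sum\lambda_i^2/4}$, which vanishes when two of them coincide. Let $\cF$ be a bounded smooth function of the ordered eigenvalues with bounded gradient. Integration by parts gives the loop equation
\begin{equation}\label{eq:loop}
\E\big[(Q+\tr R^2)\cF\big]=-2\,\E\sum_i\frac{\partial_{\lambda_i}\cF}{z-\lambda_i},\qquad Q=(\tr R)^2-Nz\tr R+N^2=D\,(D-Nq),
\end{equation}
for nonreal $z$.

\subsection{Proof of Lemma \ref{lem:goe}}

The idea of testing \eqref{eq:loop} against $\bar Q$ is taken from \cite{BMP}. Let $\eta=\im z$, and put
\[
P=\sum_i|z-\lambda_i|^{-2}=-\frac{\im\tr R}\eta,\qquad Y=|D-Nq|=|\tr R-N/s| .
\]
Since $\re z\ge0$, we have $\frac12\arg(z-2)\le\arg q\le\pi/2$, so $\im q\ge y|q|/2$. As $1/s=(z+q)/2$, taking imaginary parts gives
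\[
Y\ge\eta P+Ny|q|/4 .
\]
In particular $P\le Y/\eta$ and $|2D-Nq|\le6Y/y$. Moreover, $Y'=|D|+N|q|$ satisfies $Y\le Y'\le9Y/y$.

Take $\cF=\bar Q$ in \eqref{eq:loop}. Since $\partial_{\lambda_i}Q=(2D-Nq)(z-\lambda_i)^{-2}$,
\[
\E|D|^2Y^2\le\E\,P|D|Y+\frac2\eta\,\E\,P|2D-Nq|\le\frac1\eta\,\E|D|Y^2+\frac{12}{y\eta^2}\,\E Y^2 .
\]
Using $|D|/\eta\le|D|^2/2+1/(2\eta^2)$, we get $\E|D|^2Y^2\le25y^{-1}\eta^{-2}\E Y^2$. Hence $\E|D|^2Y'^2\le Cy^{-3}\eta^{-2}\E Y'^2$. Both $|D|^2$ and $Y'^2$ are increasing functions of $|D|$, so $\E|D|^2Y'^2\ge\E|D|^2\,\E Y'^2$. With $\eta=yr$, this proves the first bound.

Given the eigenvalues, $X$ has mean $D/N$ and variance
\[
\frac2{N(N+2)}\sum_i\Big|\frac1{z-\lambda_i}-\frac{\tr R}N\Big|^2\le\frac{2P}{N^2}.
\]
By \eqref{eq:s}, $|\im s|\le\sqrt r$, so $P\le(N\sqrt r+|D|)/\eta$. The second bound now follows from the first. \qed

\subsection{Proof of Proposition \ref{prop:logdet}}

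In this proof $z=2+\ii\eta$ with $\kappa\le\eta\le1$, and $z_0=2+\ii\kappa$, $z_1=2+\ii$. By Theorem \ref{thm:classical}(3) we may replace $\re L(z_0)$ by
\[
\tilde L=\re\big(L(z_0)-L(z_1)\big)=\int_\kappa^1\im D(z)\,\dd\eta .
\]
For real $\cF$, divide \eqref{eq:loop} by $Nq$, take imaginary parts and integrate. This gives
\begin{equation}\label{eq:stein}
\E[\tilde L\cF]=\E[I\cF]+\E\sum_i\Upsilon(\lambda_i)\,\partial_{\lambda_i}\cF,
\end{equation}
where
\[
I=\int_\kappa^1\im\frac{D^2+\tr R^2}{Nq}\,\dd\eta,\qquad\Upsilon(x)=\int_\kappa^1\im\frac2{Nq\,(z-x)}\,\dd\eta .
\]
By linearity \eqref{eq:stein} also holds for complex $\cF$. We have $q=2\sqrt{\ii\eta}\,(1+O(\eta))$, $|q|\asymp\sqrt\eta$, $s=1-\sqrt{\ii\eta}+O(\eta)$ and $1-|s|\ge c\sqrt\eta$. By Lemma \ref{lem:goe} and Cauchy's formula, $\E|D(z)|^2+\E|D'(z)|\le C\eta^{-2}$. We claim that
\begin{equation}\label{eq:three}
\sup_x|\Upsilon(x)|\le CN^{-2/3},\qquad\E\Big|I+\frac{\ell^2}4\Big|\le C,\qquad\E\Big|\sum_i\Upsilon(\lambda_i)\,\partial_{\lambda_i}\tilde L-\ell^2\Big|\le C .
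\end{equation}

The first bound holds because $|\Upsilon|\le C/(N\sqrt\kappa)$. For the second, write $\tr R^2=Ns/q-D'$. The terms $D^2-D'$ contribute at most $C\int_\kappa^1N^{-1}\eta^{-5/2}\dd\eta\le C/\Lambda\le C$ in $L^1$. The remaining integrand is $\im(s/q^2)=-1/(4\eta)+O(\eta^{-1/2})$.

For the third bound, note that $\partial_{\lambda_i}\tilde L=\re(z_1-\lambda_i)^{-1}-\re(z_0-\lambda_i)^{-1}$. For $z'\in\{z_0,\bar z_0,z_1,\bar z_1\}$, \eqref{eq:s} gives
\[
\frac1N\sum_i\frac1{(z-\lambda_i)(z'-\lambda_i)}=\frac{s(z)s(z')}{1-s(z)s(z')}-\frac{D(z)-D(z')}{N(z-z')}.
\]
The last term is at most $C/(N\eta\,|\im z'|)$ in $L^1$. To see this, use the bound on $D'$ if $\im z'>0$ and the bound on $D$ if $\im z'<0$. After multiplication by $2/q$ and integration, it contributes $O(1/\Lambda)$. The first term on the right is $O(1)$ for $z'\in\{z_1,\bar z_1\}$. It equals $(\ii\eta)^{-1/2}+O(1+\sqrt\kappa/\eta)$ for $z'\in\{z_0,\bar z_0\}$. Altogether, up to an error bounded in $L^1$,
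\[
\sum_i\Upsilon(\lambda_i)\,\partial_{\lambda_i}\tilde L=\int_\kappa^1\Big(-\im\frac1{\ii\eta}+O\big(\eta^{-1/2}+\sqrt\kappa\,\eta^{-3/2}\big)\Big)\dd\eta=\ell^2+O(1).
\]
This proves \eqref{eq:three}.

Let $\Phi$ be smooth and bounded with bounded gradient. For real $u$, take
\[
\cF=e^{\ii u(\tilde L+\ell^2/4)/\ell}\,\Phi(\chi_1^N,\dots,\chi_k^N),\qquad\varphi(u)=\E\cF .
\]
By the first bound in \eqref{eq:three}, the derivatives falling on $\Phi$ contribute $O(1)$ to \eqref{eq:stein}. The other two bounds then give $\varphi'(u)=-u\varphi(u)+O((1+|u|)/\ell)$. Hence $\varphi(u)=e^{-u^2/2}\varphi(0)+o(1)$. Together with Theorem \ref{thm:classical}(2), this proves the proposition. \qed

\section{Proof of Proposition \ref{prop:compare}}\label{a:compare}

Fix $t$, and let $R$ be the resolvent of $M_t$. Write $\mathbf O_t=\mathbf O=\mathbf T+\mathbf Y$, where $\mathbf T$ consists of the $L$ and $\sD$ components and $\mathbf Y$ of the $\sX$ components. Put $\cF=\Phi(\mathbf O)$. Let $\partial_{ij}$ be the derivative in the symmetric pair of entries $(i,j)$, $(j,i)$ of $M_t$. For $i\ne j$ we abbreviate it to $\partial$. Brackets $\av{\cdot}$ denote the average over $i$, or over pairs $i\ne j$.

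\paragraph{A priori bounds.} Set
\[
\eps=\frac1{100},\qquad\psi_0=N^{2\eps}\Psi,\qquad\psi=N^{4\eps}\Psi,\qquad p_i=\frac{v_i^2}\Psi+\psi,\qquad\mathbf e=N^{-1/2}(1,\dots,1).
\]
Since $cN^{-1/2}\le\Psi\le N^{-1/3}$, we have
\begin{equation}\label{eq:p1}
\av p\le C\psi,\qquad\av{p^2}\le C,\qquad\sqrt N\psi^2=o(1).
\end{equation}
If $\kappa\|v\|_\infty\to0$, then also
\begin{equation}\label{eq:p2}
\av{p^{3/2}}=o(N^{-1/4}),\qquad\av{p^2}=o(1),\qquad\max_ip_i=o(\sqrt N).
\end{equation}
For instance, $\av{p^{3/2}}\le C(N^{-1/4}\kappa^{3/8}\|v\|_\infty+\psi^{3/2})$.

Consider the discs $|z-z_p|\le\kappa N^{-\eps}/2$, on which $|\im s|\le C\sqrt\kappa$. By Theorem \ref{thm:iso} and a net argument, outside an event of probability $O(N^{-A})$ for every $A$,
\begin{equation}\label{eq:good}
|x^TR(z)y-s(z)\,x^Ty|\le C\psi_0\qquad\text{for all }x,y\in\{e_1,\dots,e_N,v,\mathbf e\}
\end{equation}
and all $z$ in these discs, and also $\max|J_{ij}|\le N^\eps$. On this event, \eqref{eq:good} persists with a larger $C$ if one $J_{ij}$ is replaced by any number in $[-N^\eps,N^\eps]$. Indeed, by the resolvent identity the left side changes by $O(N^{\eps-1/2})=O(\psi_0)$. For all real symmetric matrices, the derivatives of $\cF$ of orders $1$ to $5$ are bounded by a fixed power of $N$. So the exceptional event is negligible, and we work on \eqref{eq:good}. The vector $r=R(z)v$ then satisfies
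\[
r_i=sv_i+O(\psi_0),\qquad|r_i|^2\le C\Psi p_i,\qquad\sum_ir_i=\sqrt N\big(s\mu+O(\psi_0)\big).
\]

\paragraph{Derivatives.} With $\Delta=e_ie_j^T+e_je_i^T$,
\[
\partial^kL=-(k-1)!\,\tr(R\Delta)^k,\qquad\partial^kX=k!\,v^TR(\Delta R)^kv .
\]
The $2\times2$ block of $R$ on the indices $i,j$ is $s$ times the identity, up to $O(\psi_0)$. Hence
\begin{gather*}
\partial L=-2R_{ij},\qquad\partial^2L=-2s^2+O(\psi_0),\qquad\partial^3L=-12s^2R_{ij}+O(\psi_0^2),\\
\partial^4L=-12s^4+O(\psi_0),\qquad\partial^5L=O(\psi_0).
\end{gather*}
Moreover $\av{R_{ij}}=(N\mathbf e^TR\mathbf e-\tr R)/(N(N-1))=O(1/N)$. Cauchy's formula on the discs transfers these estimates to $\sD=\kappa L'$, at the cost of a factor $CN^\eps$ in the errors. Therefore
\begin{equation}\label{eq:T}
\begin{gathered}
|\partial\mathbf T|+|\partial^2\mathbf T+2\mathbf a_2|+|\partial^3\mathbf T|+|\partial^4\mathbf T+12\mathbf a_4|+|\partial^5\mathbf T|\le C\psi,\\
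|\av{\partial\mathbf T}|+|\av{\partial^3\mathbf T}|\le C\psi^2 .
\end{gathered}
\end{equation}
Similarly,
\begin{equation}\label{eq:X}
\begin{gathered}
\partial\sX=\frac{2r_ir_j}\Psi,\qquad\partial^2\sX=\frac{2s(r_i^2+r_j^2)}\Psi+O\big(\psi(p_i+p_j)\big),\\
\partial^3\sX=\frac{12s^2r_ir_j}\Psi+O\big(\psi(p_i+p_j)\big).
\end{gathered}
\end{equation}
We have $|\partial\mathbf Y|\le C\sqrt{p_ip_j}$, and $|\partial^k\mathbf Y|\le C(p_i+p_j)$ for $k\le5$. Since $\sum_{i\ne j}r_ir_j=N(s^2\mu^2+o(1))$, \eqref{eq:p1} and \eqref{eq:X} give
\begin{equation}\label{eq:Y}
\sqrt N\av{\partial\mathbf Y}=2\mu^2\mathbf b_2+o(1),\qquad\sqrt N\av{\partial^3\mathbf Y}=12\mu^2\mathbf b_4+o(1).
\end{equation}
Put $f_{ij}=\sqrt{p_ip_j}+\sqrt{p_i+p_j}$. As $\psi\le p_i$, the bounds above imply
\begin{equation}\label{eq:f}
|\partial\mathbf O|\le C\sqrt{p_ip_j},\qquad|\partial^2\mathbf O+2\mathbf a_2|+|\partial^3\mathbf O|+|\partial^4\mathbf O+12\mathbf a_4|+|\partial^5\mathbf O|\le Cf_{ij}^2 .
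\end{equation}

On the diagonal, $\partial_{ii}^kL=-(k-1)!\,R_{ii}^k$ and $\partial_{ii}^kX=k!\,r_i^2R_{ii}^{k-1}$. So for $k\le3$,
\begin{equation}\label{eq:diag}
\begin{gathered}
\partial_{ii}^k\mathbf T=-(k-1)!\,\mathbf a_k+O(\psi),\qquad|\partial_{ii}^k\mathbf Y|\le Cp_i,\\
\partial_{ii}\mathbf Y=\sqrt Nv_i^2\,\mathbf b_2+O(N^{2\eps}|v_i|+\psi).
\end{gathered}
\end{equation}

\paragraph{Cumulant expansion.} We have
\[
\frac{\dd}{\dd t}\E\cF=\sum_{i\le j}\E\Big[\Big(\frac{M_{ij}}{2\sqrt t}-\frac{W_{ij}}{2\sqrt{1-t}}\Big)\partial_{ij}\cF\Big].
\]
We treat $W_{ij}$ by Gaussian integration by parts. For $M_{ij}$ we use the cumulant expansion \cite[Lemma 2.4]{HKR}. It says that if $J$ has finite moments and cumulants $c_k$, then for smooth $\varphi$ and any $A$,
\[
\E[J\varphi(J)]=\sum_{k=0}^l\frac{c_{k+1}}{k!}\E\varphi^{(k)}(J)+O\Big(\sup_{|x|\le N^\eps}|\varphi^{(l+1)}(x)|+N^{-A}\sup_{x\in\R}|\varphi^{(l+1)}(x)|\Big).
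\]
We apply this conditionally on all other variables, with $l=3$ for $i<j$ and $l=1$ for $i=j$. The off-diagonal second order terms cancel, and
\begin{equation}\label{eq:cum}
\frac{\dd}{\dd t}\E\cF=\frac{w-2}2\,\E\av{\partial_{ii}^2\cF}+\frac{N-1}N\Big(\frac{k_3\sqrt t}8\,\E\sqrt N\av{\partial^3\cF}+\frac{k_4t}{24}\,\E\av{\partial^4\cF}\Big)+\mathcal R .
\end{equation}
For Gaussian disorder we may integrate by parts exactly, so $\mathcal R=0$ and $k_3=k_4=0$. Otherwise \eqref{eq:p2} holds, so $\av{f^4}=o(1)$ and $\max f_{ij}=o(\sqrt N)$. By the chain rule, \eqref{eq:f} and \eqref{eq:diag},
\[
|\mathcal R|\le CN^{-1/2}\big(\av{1+f^5}+\av{1+p^3}\big)+o(1)=o(1).
\]
It remains to evaluate the three averages in \eqref{eq:cum}. In doing so we use that the derivatives of $\Phi$ are taken at $\mathbf O$, which does not depend on $i$ or $j$.

\paragraph{Second order.} We have $\partial_{ii}^2\cF=\Phi'[\partial_{ii}^2\mathbf O]+\Phi''[\partial_{ii}\mathbf O,\partial_{ii}\mathbf O]$. In \eqref{eq:diag}, the error in $\partial_{ii}\mathbf Y$ has mean square $o(1)$ over $i$. The numbers $\sqrt Nv_i^2$ have mean $N^{-1/2}$ and mean square $\|v\|_4^4$. Using only \eqref{eq:p1}, we obtain
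\[
\av{\partial_{ii}^2\cF}=\big(\sA_1^2-\sA_2+\|v\|_4^4\sB_2^2\big)\Phi+o(1).
\]
This settles the case of Gaussian disorder. From now on we assume \eqref{eq:p2}.

\paragraph{Fourth order.} By \eqref{eq:f},
\[
\partial^4\cF=\Phi'[-12\mathbf a_4]+3\Phi''[2\mathbf a_2,2\mathbf a_2]+O(f_{ij}^2+f_{ij}^4).
\]
Hence $\av{\partial^4\cF}=12(\sA_2^2-\sA_4)\Phi+o(1)$.

\paragraph{Third order.} By \eqref{eq:T} and the bounds on the derivatives of $\mathbf Y$,
\[
\partial^3\cF=\Phi'[\partial^3\mathbf O]-6\,\Phi''[\partial\mathbf O,\mathbf a_2]+3\,\Phi''[\partial\mathbf Y,\partial^2\mathbf Y]+O\big(\psi(p_i+p_j)+(p_ip_j)^{3/2}\big).
\]
The error term averages to $O(\psi^2+\av{p^{3/2}}^2)=o(N^{-1/2})$.

Consider next $\Phi''[\partial\mathbf Y,\partial^2\mathbf Y]$. By \eqref{eq:X}, up to $O(\psi\sqrt{p_ip_j}\,(p_i+p_j))$ it is a linear combination of the quantities $\Psi^{-2}r_ir_j(\tilde r_i^2+\tilde r_j^2)$. Here $r$ and $\tilde r$ are vectors of the form $R(z_p)v$ or their conjugates, and the coefficients are bounded and independent of $i,j$. We sum first over the index that appears only once, using $|\sum_{j\ne i}r_j|\le C\sqrt N$. This gives
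\[
\sqrt N\,\big|\av{\Phi''[\partial\mathbf Y,\partial^2\mathbf Y]}\big|\le C\big(\Psi^{-1/2}+\sqrt N\psi^{3/2}\big)\av{p^{3/2}}\le CN^{1/4}\av{p^{3/2}}=o(1).
\]

The first two terms of $\partial^3\cF$ are linear in $\partial^3\mathbf O$ and $\partial\mathbf O$. Their averages are given by \eqref{eq:T} and \eqref{eq:Y}, and we conclude that
\[
\sqrt N\av{\partial^3\cF}=12\mu^2\big(\sB_4-\sA_2\sB_2\big)\Phi+o(1).
\]
Inserting the three averages into \eqref{eq:cum} proves the proposition. \qed

\end{document}
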